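# The Production of Singly Charmed Pentaquarks $\bar c qqqq$ from Bottom Baryons to All Orders in SU(3) Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find every linear width relation that broken flavor SU(3) imposes on the decays of $\Lambda_b$, $\Xi_b$ and $\Omega_b$ into a pentaquark $\bar cqqqq$ and a charmed or light pseudoscalar meson. The multiplets $3$, $\bar6$, $15$ and $15'$ give 255 channels that are allowed in the symmetry limit. Apart from isospin relations, exactly 112 independent relations hold in that limit. Of these, 29 hold through first order in the strange quark mass, three through second order, and none through third order. The surviving relations are given explicitly, and they include phase space and perturbative mixing. We also determine the exact region of allowed widths in the symmetry limit and rank the search channels.

## I. Introduction

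The LHCb experiment has reported several hidden-charm pentaquark candidates in bottom hadron decays [1]. States $\bar cqqqq$ with one heavy antiquark were proposed much earlier [2] and are still unobserved. The favored candidates form a flavor triplet [2,3] or an antisextet [4].

Xing, Liu and Xiao [5] studied the production of the $\bar6$, $15$ and $15'$ from bottom baryons. They assumed exact SU(3), neglected phase space, and listed pairs of channels with proportional widths. The same method was later applied to $B$ decays [6] and has been automated [7]. Such relations have errors of first order in $m_s$, which can be large. For example, the CKM-normalized ratio of $D^0\to K^+K^-$ to $D^0\to\pi^+\pi^-$ is 2.8 instead of 1, while a related ratio that is free of first-order breaking is 0.84 [8].

Grossman and Robinson [9] obtained rate relations of the second kind for $D$ decays, by a spurion method that we adopt. Higher-order U-spin sum rules were developed in Refs. [10,11] and applied to charmed baryons in Ref. [12]. For rates, Gavrilova, Grossman, Papiri and Schacht [8] gave a general construction based on Shmushkevich's method [13]. It removes first-order breaking within an SU(2) subgroup, and does not give all relations.

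Here we solve the production problem in the full SU(3) group at every order. Table I states the result. No two-channel relation survives first-order breaking unless it follows from isospin. In their place we find 29 longer relations, and three combinations of these are broken only at third order.

**Table I.** Numbers of independent width relations beyond isospin that hold through order $N$. There are none for $N\ge3$. "Widths" is the number left independent by isospin, $T_{b\bar3}=(\Xi_b^-,\Xi_b^0,\Lambda_b^0)$, and $M$ is a light meson.

| Family | Channels | Widths | $N=0$ | $N=1$ | $N=2$ |
|---|---|---|---|---|---|
| $T_{b\bar3}\to P_3D$ | 10 | 8 | 5 | 0 | 0 |
| $T_{b\bar3}\to P_3M$ | 20 | 18 | 10 | 0 | 0 |
| $T_{b\bar3}\to P_{\bar6}D$ | 12 | 7 | 6 | 2 | 0 |
| $T_{b\bar3}\to P_{\bar6}M$ | 32 | 27 | 18 | 2 | 0 |
| $T_{b\bar3}\to P_{15}D$ | 24 | 13 | 12 | 7 | 1 |
| $T_{b\bar3}\to P_{15}M$ | 63 | 48 | 34 | 4 | 0 |
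| $T_{b\bar3}\to P_{15'}M$ | 34 | 19 | 18 | 12 | 2 |
| $\Omega_b\to P_{15}D$ | 6 | 4 | 1 | 0 | 0 |
| $\Omega_b\to P_{15'}D$ | 6 | 4 | 3 | 1 | 0 |
| $\Omega_b\to P_{15'}M$ | 14 | 11 | 5 | 1 | 0 |
| Other five $\Omega_b$ families | 34 | 29 | 0 | 0 | 0 |
| Total | 255 | 188 | 112 | 29 | 3 |

Section II gives the pentaquark states. Section III derives the relations for each multiplet and selects golden channels, and Sec. IV concludes. The longer proofs are in two appendices.

## II. Representations of the pentaquark $\bar cqqqq$

Four light quarks decompose as

$$3\otimes3\otimes3\otimes3=3\oplus3\oplus3\oplus\bar6\oplus\bar6\oplus15\oplus15\oplus15\oplus15'.\tag{1}$$

We call the states $R,S,F,T$ for $3,\bar6,15,15'$. As in Ref. [5], the superscript is the charge and the subscript is $I_3$. We treat $u,d,s$ as unit vectors with $u\times d=s$, and write $\sigma_x=\delta_{xs}$.

The triplet $R^0_{1/2},R^-_{-1/2},R^-_0$ carries one index, $p=u,d,s$.

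The antisextet is a symmetric tensor $\phi$, or equivalently the traceless tensor

$$\psi(x,y;z)=\phi(x\times y,z).\tag{2}$$

The states $S^0_0,S^0_1,S^{--}_{-1}$ have, respectively, $\phi(s,s),\phi(d,d),\phi(u,u)=1$. The states $S^0_{1/2},S^-_{-1/2},S^-_0$ have $\phi(d,s),\phi(u,s),\phi(u,d)=1/\sqrt2$.

The $15$ is a traceless tensor $\psi(x,y;z)$, symmetric in $x$ and $y$. Each of its nine outer states has one component, equal to 1 if $x=y$ and to $1/\sqrt2$ otherwise:

| $F^+_1$ | $F^0_0$ | $F^-_{-1}$ | $F^+_{3/2}$ | $F^{--}_{-3/2}$ | $F^0_1$ | $F^{--}_{-1}$ | $F^-_{1/2}$ | $F^{--}_{-1/2}$ |
|---|---|---|---|---|---|---|---|---|
| $uu;s$ | $ud;s$ | $dd;s$ | $uu;d$ | $dd;u$ | $us;d$ | $ds;u$ | $ss;d$ | $ss;u$ |

The six inner states are given by $(\psi(x,u;u),\psi(x,d;d),\psi(x,s;s))$. We use a prime for the state of lower isospin.

| $x$ | Higher isospin | Lower isospin |
|---|---|---|
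| $u$ | $F^0_{1/2}$: $(1,-1,0)/\sqrt3$ | $F'^0_{1/2}$: $(2,1,-3)/\sqrt{24}$ |
| $d$ | $F^-_{-1/2}$: $(-1,1,0)/\sqrt3$ | $F'^-_{-1/2}$: $(1,2,-3)/\sqrt{24}$ |
| $s$ | $F^-_0$: $(1,-1,0)/2$ | $F'^-_0$: $(1,1,-2)/\sqrt8$ |

The $15'$ is a fully symmetric tensor $\psi(w,x,y,z)$. A state with quark numbers $n_u,n_d,n_s$ has nonzero components $(n_u!\,n_d!\,n_s!/24)^{1/2}$.

Ref. [5] identifies states with unnormalized tensor components, and some of its relations conflict with isospin as a result. For instance, it gives 1 for both of the ratios

$$\frac{\Gamma(\Xi_b^-\to S^{--}_{-1}D^+)}{\Gamma(\Xi_b^-\to S^-_0D^0)}=2,\qquad\frac{\Gamma(\Lambda_b^0\to T^+_{3/2}\pi^-)}{\Gamma(\Lambda_b^0\to T^-_{-1/2}\pi^+)}=3.$$

## III. Hamiltonian of production

We label $\Xi_b^-,\Xi_b^0,\Lambda_b^0$ by the missing light flavor, $k=u,d,s$. From the sextet we keep only $\Omega_b^-$, since $\Sigma_b$ and $\Xi_b'$ decay strongly or electromagnetically. A charmed meson is $c\bar n$ and a light meson is $m\bar n$. In the symmetry limit $\pi^0=(u\bar u-d\bar d)/\sqrt2$ and $\eta=(u\bar u+d\bar d-2s\bar s)/\sqrt6$.

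The $D$ modes arise from $b\to c\bar cq$ and the $M$ modes from $b\to u\bar cq$, with $q=d,s$. Thus $u,q,n$ are flavor vectors and $k,m$ are covectors. Throughout, $\Gamma$ is the width divided by $|V_{cb}V_{cq}|^2$ or $|V_{ub}V_{cq}|^2$. We assume exact isospin and neglect the penguin term proportional to $V_{ub}V_{uq}^*$ in the $D$ modes.

We specify each Hamiltonian by its matrix element $A$ and expand it in the spurion $\epsilon\,\mathrm{diag}(0,0,1)$, where $\epsilon\propto m_s-m_d$. The multiplets are assumed to be nondegenerate at $\epsilon=0$, and the decays to be away from threshold. The rotation to mass eigenstates and the phase space factor are then covariant power series in the spurion, so they can be absorbed in $A$. This covers pentaquark, $\Xi_b$–$\Xi_b'$ and $\eta$–$\eta'$ mixing.

We consider the channels $c$ whose amplitudes are nonzero at $\epsilon=0$. A set of constants $W_c$ is a *relation of order $N$* if

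$$\sum_cW_c\Gamma_c=O(\epsilon^{N+1})\tag{3}$$

for all values of the nonperturbative coefficients. Different families have independent coefficients and can be treated separately.

Let $V_j$ be the span of all contractions with at most $j$ spurions, formed with the Kronecker and Levi-Civita tensors. These exhaust the invariants [14]. Partial waves, and real and imaginary parts, contribute additively to $\Gamma$. Hence Eq. (3) is equivalent to [9]

$$\sum_cW_cv_cv'_c=0\quad\text{for all }v\in V_i,\ v'\in V_j,\ i+j\le N.\tag{4}$$

We use three tools.

*(a) Isospin.* Isospin relations hold at every order, and we work modulo them. We keep one channel from each set governed by a single isospin amplitude. In addition, a yield summed over both $\Xi_b$ carries isospin at most 1 for $q=s$ and at most 2 for $q=d$. Therefore its second difference in the pion $I_3$ vanishes for $q=s$, and its third difference in the pentaquark $I_3$ vanishes for $q=d$. These identities remove $\Xi_b^-\to S_0^-\pi^0$, $\Xi_b^-\to F_0^-\pi^0$ and $\Xi_b^0\to F^0_{1/2}\pi^0$.

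*(b) Splitting.* Multiplication by $\sigma_q$, by $\sigma_k$, or by the $\sigma_n$ of a $D$ meson maps $V_j$ into $V_{j+1}$. So does multiplication by the eigenvalues of the spurion acting on either index of the meson octet. On $(\pi,K,\bar K,\eta)$ these are $\mu=(0,0,1,\frac23)$ and $\nu=(0,1,0,\frac23)$. By Eq. (4), each such factor turns a relation of order $N$ into one of order $N-1$.

Let $Q_X=\sum_{c\in X}W_c\Gamma_c|_{\epsilon=0}$, a quadratic form in the leading coefficients. Here $X$ is the set of channels with a given $q$ or meson type. A relation of order one then requires

$$Q_s=Q_d=Q_{D_s}=0,\qquad Q_K=Q_{\bar K}=-2Q_\pi=-\tfrac23Q_\eta.\tag{5}$$

Splitting also gives a stopping rule. Suppose that a basis of the order-$N$ relations has independent $q=s$ parts and independent $q=d$ parts. Then there is no relation of order $N+1$. Indeed, each part of such a relation would have order $N$ with the other part zero, and so would vanish.

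*(c) U-spin.* Let $Y_-(P)$ be the $\Xi_b^-$ width into $P$, summed over $q$ and the light mesons. Let $Y_0(P)$ be the same sum for $\Lambda_b^0$ and $\Xi_b^0$ together. Everything except $P$ is summed over complete U-spin multiplets, as in Refs. [8,13]. The spurion has U-spin 0 and 1. On a U-spin multiplet of pentaquarks, the $\epsilon^j$ term of $Y_{-,0}$ is therefore a polynomial in $U_3$ of degree at most $j$.

### A. 3 states

The triplet was not treated in Ref. [5]. Its leading amplitudes from $T_{b\bar3}$ are

$$\begin{aligned}A_D&=a_1\delta_{kq}\delta_{pn}+a_2\delta_{kn}\delta_{pq},\\ A_M&=(r_1\delta_{ku}\delta_{mq}+r_2\delta_{kq}\delta_{mu})\delta_{pn}+\delta_{kn}(r_3\delta_{mq}\delta_{pu}+r_4\delta_{mu}\delta_{pq}).\end{aligned}\tag{6}$$

In lists of amplitudes we drop overall nonzero factors.

The $D$ modes form three groups. The $q=s$ modes have amplitudes $a_1,a_2,a_1+a_2$. The $q=d$ modes with a $D_s$ have $a_1,a_2$, and the other $q=d$ modes have $a_1,a_2,a_1+a_2$. The squares span three dimensions, which gives $8-3=5$ relations of order zero. They are independent within each group, so Eq. (5) excludes order one.

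The $q=s$ light meson amplitudes are $r_1,r_2,r_3,r_4$, $r_1+r_3$, $r_2+r_4$, $r_4-2r_1$ and $r_2-2r_3$. Their eight squares are independent. For $q=d$ the amplitudes are

- $K$: $r_1,\ r_2,\ r_3,\ r_4$;
- $\pi$: $r_1+r_3,\ r_2+r_4,\ r_1-r_4,\ r_2-r_3$;
- $\eta$: $r_1+r_4,\ r_2+r_3$.

No new monomial occurs, so there are $18-8=10$ relations of order zero. At order one, $Q_s=0$ removes the $q=s$ weights. No $\bar K$ mode remains, so every $Q_X$ in Eq. (5) vanishes. The squares in each line are independent, and hence $W=0$.

### B. $\bar6$ states

For both the $\bar6$ and the $15$, the $D$ modes from $T_{b\bar3}$ have one leading amplitude,

$$A_D=a\,v,\qquad v=\psi(q,n;k).\tag{7}$$

A spurion can sit on one of the three index lines of $v$. It can also close a trace of $\psi$, with $k$ contracted with $q$ or $n$. Dividing by $v$ gives five coordinates for each channel:

$$\sigma_q,\quad\sigma_n,\quad\sigma_k,\quad\alpha=\delta_{kq}\,\psi(s,n;s)/v,\quad\beta=\delta_{kn}\,\psi(q,s;s)/v.\tag{8}$$

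The normalized widths $G=\Gamma/v^2$ thus obey

$$G=g_0+\epsilon(g_1\sigma_q+g_2\sigma_n+g_3\sigma_k+g_4\alpha+g_5\beta)+O(\epsilon^2),\tag{9}$$

with unconstrained $g_1,\dots,g_5$.

The spurion is proportional to a projector, so a second insertion is new only on a different line. There it supplies a further factor $\sigma_q$, $\sigma_n$ or $\sigma_k$. Products of two first-order terms already give all quadratic monomials in the coordinates. Therefore, for $N=1,2$, the sum $\sum w_cG_c$ is a relation of order $N$ exactly when $w$ annihilates all polynomials of degree at most $N$ in the coordinates (8).

**Table II.** The isospin-independent modes $T_{b\bar3}\to P_{\bar6}D$.

| No. | Channel | $v^2$ | $(\sigma_q,\sigma_n,\sigma_k,\alpha,\beta)$ |
|---|---|---|---|
| 1 | $\Lambda_b^0\to S^-_{-1/2}D^+$ | 1/2 | $(1,0,1,1,0)$ |
| 2 | $\Xi_b^-\to S^{--}_{-1}D^+$ | 1 | $(1,0,0,0,0)$ |
| 3 | $\Lambda_b^0\to S^0_0D^0$ | 1 | $(0,0,1,0,0)$ |
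| 4 | $\Lambda_b^0\to S^-_{-1/2}D_s^+$ | 1/2 | $(0,1,1,0,1)$ |
| 5 | $\Xi_b^-\to S^{--}_{-1}D_s^+$ | 1 | $(0,1,0,0,0)$ |
| 6 | $\Xi_b^-\to S^-_{-1/2}D^0$ | 1/2 | $(0,0,0,0,-1)$ |
| 7 | $\Xi_b^0\to S^0_{1/2}D^0$ | 1/2 | $(0,0,0,-1,0)$ |

Points 2, 3, 5, 6 and 7 of Table II are affinely independent, and the other two lie in their affine span. This leaves exactly two relations of order one,

$$G_1+G_7=G_2+G_3,\qquad G_4+G_6=G_3+G_5.\tag{10}$$

The monomials $\sigma_q\sigma_k$ and $\sigma_n\sigma_k$ isolate points 1 and 4, so no combination has order two.

The leading light meson amplitude, again for both the $\bar6$ and the $15$, is

$$\begin{aligned}A_M={}&e_1\delta_{ku}\psi(q,n;m)+e_2\delta_{kq}\psi(u,n;m)+e_3\delta_{mu}\psi(q,n;k)\\&+e_4\delta_{mq}\psi(u,n;k)+e_5\delta_{kn}\psi(u,q;m).\end{aligned}\tag{11}$$

The neutral antisextet states form a U-spin triplet, so tool (c) gives

$$Y_B(S^0_0)-2Y_B(S^0_{1/2})+Y_B(S^0_1)=O(\epsilon^2),\qquad B=-,0.\tag{12}$$

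Appendix A proves that these two relations are the only ones of order one, and that none has order two.

### C. 15 states

**Table III.** The isospin-independent modes $T_{b\bar3}\to P_{15}D$.

| No. | Channel | $v^2$ | $(\sigma_q,\sigma_n,\sigma_k,\alpha,\beta)$ |
|---|---|---|---|
| 1 | $\Lambda_b^0\to F'^-_{-1/2}D^+$ | 3/8 | $(1,0,1,1,0)$ |
| 2 | $\Lambda_b^0\to F'^-_0D_s^+$ | 1/2 | $(1,1,1,1,1)$ |
| 3 | $\Xi_b^-\to F^{--}_{-1}D^+$ | 1/2 | $(1,0,0,0,0)$ |
| 4 | $\Xi_b^0\to F'^-_0D^+$ | 1/8 | $(1,0,0,0,-2)$ |
| 5 | $\Xi_b^-\to F^{--}_{-1/2}D_s^+$ | 1 | $(1,1,0,0,0)$ |
| 6 | $\Lambda_b^0\to F^-_{-1}D^+$ | 1 | $(0,0,1,0,0)$ |
| 7 | $\Lambda_b^0\to F'^-_{-1/2}D_s^+$ | 3/8 | $(0,1,1,0,1)$ |
| 8 | $\Xi_b^-\to F^{--}_{-3/2}D^+$ | 1 | $(0,0,0,0,0)$ |
| 9 | $\Xi_b^-\to F^{--}_{-1}D_s^+$ | 1/2 | $(0,1,0,0,0)$ |
| 10 | $\Xi_b^-\to F'^-_{-1/2}D^0$ | 1/24 | $(0,0,0,0,-3)$ |
| 11 | $\Xi_b^0\to F'^0_{1/2}D^0$ | 1/24 | $(0,0,0,-3,0)$ |
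| 12 | $\Xi_b^0\to F'^-_{-1/2}D^+$ | 1/6 | $(0,0,0,-\frac32,-\frac32)$ |
| 13 | $\Xi_b^0\to F'^-_0D_s^+$ | 1/8 | $(0,1,0,-2,0)$ |

Channels 3, 6, 8, 9, 10 and 11 of Table III fix the six constants of Eq. (9). The other seven widths follow, which gives exactly seven relations of order one. One combination contains only Cabibbo-favored modes with charged final particles:

$$\begin{aligned}&6\Gamma(\Lambda_b^0\to F'^-_0D_s^+)+3\Gamma(\Xi_b^-\to F^{--}_{-1}D^+)+12\Gamma(\Xi_b^0\to F'^-_0D^+)\\&\qquad=8\Gamma(\Lambda_b^0\to F'^-_{-1/2}D^+)+3\Gamma(\Xi_b^-\to F^{--}_{-1/2}D_s^+)+O(\epsilon^2).\end{aligned}\tag{13}$$

At order two, the monomials

$$\sigma_k\sigma_q,\ \sigma_k\sigma_n,\ \sigma_k,\ \sigma_q\sigma_n,\ \beta\sigma_q,\ \alpha\sigma_n,\ \alpha\beta,\ \alpha,\ \beta,\ \sigma_q,\ \sigma_n,\ 1$$

fix in turn $w_1,w_7,w_6,w_5,w_4,w_{13},w_{12},w_{11},w_{10},w_3,w_9,w_8$ in terms of $w_2$. The only candidate is

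$$\begin{aligned}&18(G_2+G_6)+9(G_3+G_4+G_9+G_{13})\\&\qquad=18(G_1+G_5+G_7)+6G_8+2(G_{10}+G_{11})+8G_{12}+O(\epsilon^3).\end{aligned}\tag{14}$$

It annihilates the remaining monomials as well. On the table, $\alpha\sigma_q=\alpha\sigma_k=\sigma_k\sigma_q$ and $\beta\sigma_n=\beta\sigma_k=\sigma_k\sigma_n$. For $\alpha^2$ and $\beta^2$, both sides equal 54. Thus Eq. (14) is the unique relation of order two, and the stopping rule excludes order three.

Let $Z_{n_s,I}$ be the $q=s$ width plus twice the $q=d$ width, summed over the three parents, the $D$ mesons and the isomultiplet with $n_s$ strange quarks. Then Eq. (14) reads

$$4Z_{0,1}-Z_{1,3/2}-16Z_{1,1/2}+4Z_{2,1}+24Z_{2,0}-6Z_{3,1/2}=O(\epsilon^3).\tag{15}$$

Appendix B gives an independent proof of this form.

The light meson modes obey four relations of order one. Three involve pentaquarks of a single charge:

$$Y_-(F^{--}_{-3/2})-2Y_-(F^{--}_{-1})+Y_-(F^{--}_{-1/2})=O(\epsilon^2),\tag{16}$$

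$$\begin{aligned}&4Y_B(F^-_{-1})+Y_B(F^-_{-1/2})-8Y_B(F'^-_{-1/2})\\&\quad-2Y_B(F^-_0)+4Y_B(F'^-_0)+Y_B(F^-_{1/2})=O(\epsilon^2),\qquad B=-,0.\end{aligned}\tag{17}$$

For the fourth, let $Y_q(P)$ be summed over all three parents and the light mesons at fixed $q$. Then

$$\begin{aligned}&Y_s(F^+_{3/2})+4Y_s(F'^0_{1/2})-8Y_s(F'^-_{-1/2})+3\big[2Y_s(F^-_{-1})-Y_s(F^0_0)-Y_s(F^0_1)+Y_s(F^-_{1/2})\big]\\&+3\big[Y_d(F^-_{-1})-Y_d(F^+_1)-Y_d(F^0_0)+Y_d(F^0_{1/2})+4Y_d(F'^0_{1/2})-Y_d(F^0_1)\\&\qquad-2Y_d(F^-_0)-4Y_d(F'^-_0)+2Y_d(F^-_{1/2})+Y_d(F^{--}_{-1/2})\big]=O(\epsilon^2).\end{aligned}\tag{18}$$

Equation (16) follows from tool (c), and Eqs. (17) and (18) are proved in Appendix B. Appendix A shows that the list is complete and that no combination has order two.

### D. 15′ states

The modes $T_{b\bar3}\to P_{15'}D$ vanish at $\epsilon=0$ [5]. The light meson modes have one leading amplitude, proportional to

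$$v=\psi(u,q,n,k\times m).\tag{19}$$

With one spurion there are four vectors $u,q,n,s$ and three covectors $k,m,s$. One contraction is $\det(k,m,s)\,\psi(u,q,n,s)=(1-\sigma_k-\sigma_m)v$. In every other contraction, one covector is paired with a vector and the remaining two form a cross product.

Pairings that involve the spurion give $v$ times $1,\sigma_q,\sigma_n,\sigma_k$ or $\sigma_m$. The pairing $\delta_{mn}$ vanishes on the octet. For $x=u,q,n$, the identity

$$\delta_{kx}\,m\times s+\delta_{mx}\,s\times k+\sigma_x\,k\times m=\det(k,m,s)\,x$$

eliminates the pairings $\delta_{mu},\delta_{mq},\delta_{kn}$. Two contractions remain,

$$\chi v=\delta_{ku}\psi(s,q,n,m\times s),\qquad\chi'v=\delta_{kq}\psi(u,s,n,m\times s).\tag{20}$$

The complete first-order formula for $G=\Gamma/v^2$ is therefore

$$G=g_0+\epsilon(g_1\sigma_q+g_2\sigma_k+g_3\mu+g_4\nu+g_5\chi+g_6\chi')+O(\epsilon^2).\tag{21}$$

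**Table IV.** The isospin-independent modes $T_{b\bar3}\to P_{15'}M$.

| Parent, meson | $(\sigma_k,\mu,\nu,\chi,\chi')$ | $q=s$: state, $v^2$ | $q=d$: state, $v^2$ |
|---|---|---|---|
| $\Lambda_b^0,\pi^+$ | $(1,0,0,0,-\sigma_q)$ | $T^-_{-1/2}$, 1/12 | $T^-_{-1}$, 1/4 |
| $\Lambda_b^0,K^+$ | $(1,0,1,0,-\sigma_q)$ | $T^-_0$, 1/12 | $T^-_{-1/2}$, 1/12 |
| $\Xi_b^0,\pi^+$ | $(0,0,0,0,1-\sigma_q)$ | $T^-_0$, 1/12 | $T^-_{-1/2}$, 1/12 |
| $\Xi_b^0,K^+$ | $(0,0,1,0,1-\sigma_q)$ | $T^-_{1/2}$, 1/4 | $T^-_0$, 1/12 |
| $\Xi_b^0,\pi^0$ | $(0,0,0,0,2)$ | | $T^0_{1/2}$, 1/24 |
| $\Xi_b^-,\pi^-$ | $(0,0,0,1,0)$ | $T^0_1$, 1/6 | $T^0_{1/2}$, 1/12 |
| $\Xi_b^-,\pi^0$ | $(0,0,0,2,0)$ | $T^-_0$, 1/24 | $T^-_{-1/2}$, 1/24 |
| $\Xi_b^-,K^0$ | $(0,0,1,1,0)$ | $T^-_{1/2}$, 1/4 | $T^-_0$, 1/12 |
| $\Xi_b^-,\bar K^0$ | $(0,1,0,0,0)$ | $T^-_{-1/2}$, 1/12 | $T^-_{-1}$, 1/4 |
| $\Xi_b^-,\eta$ | $(0,\frac23,\frac23,0,0)$ | $T^-_0$, 1/8 | $T^-_{-1/2}$, 1/8 |

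The seven functions in Eq. (21) are independent on the 19 points of Table IV. There are thus exactly 12 relations of order one. Since the $T^-$ states have U-spin $3/2$, tool (c) gives two relations of order two:

$$Y_B(T^-_{-1})-3Y_B(T^-_{-1/2})+3Y_B(T^-_0)-Y_B(T^-_{1/2})=O(\epsilon^3),\qquad B=-,0.\tag{22}$$

Any relation of order two annihilates all quadratic polynomials in the six coordinates. Subtract multiples of Eq. (22) so that the $q=s$ entries $(\Lambda_b^0,K^+)$ and $(\Xi_b^-,\eta)$ have weight zero. Then:

1. The monomials $\sigma_k\nu,\sigma_k\sigma_q,\sigma_k$ remove the other $\Lambda_b$ weights.
2. The monomials $\mu\nu,\mu\sigma_q,\mu$ remove the $\eta$ and $\bar K^0$ weights.
3. The monomials $\chi'\nu,\chi',\chi'^2$ remove the three $\Xi_b^0$ weights with $q=d$.
4. The monomials $\chi\nu,\chi,\chi^2$ make the remaining $\Xi_b^-$ weights opposite for $q=s$ and $q=d$.
5. Now $\nu$ and $1$ remove the last two $\Xi_b^0$ weights, and $\sigma_q\nu,\sigma_q,\sigma_q\chi$ remove the rest.

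So Eq. (22) is complete, and the stopping rule excludes order three.

For $\Omega_b^-$, whose light quarks supply two vectors $s$, the leading amplitudes are

$$\begin{aligned}A_D&=f_0\psi(s,s,q,n),\\A_M&=f_1\delta_{mu}\psi(s,s,q,n)+f_2\delta_{mq}\psi(s,s,u,n)+f_3\delta_{ms}\psi(s,u,q,n).\end{aligned}\tag{23}$$

In the $D$, $\pi^+$ and $K^+$ modes, one spurion only multiplies $\psi(s,s,q,n)$ by $1$, $\sigma_q$ or $\sigma_n$. Hence, with the parent $\Omega_b^-$ understood,

$$\Gamma(T_0^{--}D_s^+)+6\Gamma(T^{--}_{-1}D^+)=4\Gamma(T^{--}_{-1/2}D^+)+4\Gamma(T^{--}_{-1/2}D_s^+)+O(\epsilon^2).\tag{24}$$

The same relation holds with $(D_s^+,D^+)$ replaced by $(K^+,\pi^+)$. The four independent $D$ widths depend on three constants at first order, so Eq. (24) is their only relation of order one. The term $\sigma_q\sigma_n$ breaks it at second order. Appendix A treats the other $\Omega_b$ families and completes Table I.

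Finally, consider a two-channel relation of order one. By tool (b), both channels have the same $q$. The bases found for the families with several leading amplitudes admit no relation confined to one $q$. In the other families, distinct table entries have distinct coordinates. Such a relation therefore follows from isospin.

### E. Allowed region and golden channels

At $\epsilon=0$, let $v_c$ be the vector of coefficients of the $t$ independent amplitudes in channel $c$. Then $\Gamma_c=v_c^T\rho\,v_c$. A decay with spins $\frac12\to J+0$ has two complex partial waves, so $\rho$ ranges over the real positive semidefinite $t\times t$ matrices of rank at most four.

The rank condition has no effect on the widths. By the Barvinok–Pataki theorem [15], a nonempty set of positive semidefinite matrices defined by at most 14 linear equations contains a matrix of rank at most four. The same is true for 15 equations if $t\ge6$ and the set is bounded.

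All our families have at most 14 independent widths at $\epsilon=0$, except $\Omega_b\to P_{15}M$, which has 15. There $t=7$, and the set is bounded because $\sum_cv_cv_c^T$ is positive definite. The allowed region is therefore exactly the convex cone

$$\{(v_c^T\rho\,v_c)_c:\ \rho\succeq0\}.\tag{25}$$

It has nonempty interior in its linear span. Thus exact SU(3) implies no nonlinear equality among these widths beyond the consequences of the linear ones.

The CKM factor favors the $D$ modes over the $M$ modes by $|V_{cb}/V_{ub}|^2\sim10^2$. Table V lists the leading $D$ modes. The largest $\Lambda_b$ mode for the $15$, namely $\Lambda_b^0\to F'^-_0D_s^+$, is absent from Ref. [5]. For the triplet we suggest $\Lambda_b^0\to R^0_{1/2}D^0$ together with $\Lambda_b^0\to R^-_0D_s^+$. Their leading amplitudes $a_1$ and $a_1+a_2$ vanish together only if those of the whole family do.

**Table V.** Golden channels. The share is the fraction, at $\epsilon=0$, of the parent's Cabibbo-favored width into the given multiplet and a $D$ meson.

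| Multiplet | Channel | Share of each |
|---|---|---|
| $\bar6$ | $\Lambda_b^0\to S^0_{1/2}D^0,\ S^-_{-1/2}D^+$ | 1/2 |
| $\bar6$ | $\Xi_b^-\to S^{--}_{-1}D^+$, $\ \Xi_b^0\to S^0_1D^0$ | 2/3 |
| $15$ | $\Lambda_b^0\to F'^-_0D_s^+$ | 2/5 |
| $15$ | $\Xi_b^-\to F^{--}_{-1/2}D_s^+$, $\ \Xi_b^0\to F^-_{1/2}D_s^+$ | 8/15 |
| $15'$ | $\Omega_b^-\to T_0^{--}D_s^+$ | 2/3 |

## IV. Conclusion

We have classified the linear width relations for the SU(3)-allowed decays of weakly decaying bottom baryons into $\bar cqqqq$ and a pseudoscalar meson. Beyond isospin, their numbers at successive orders of breaking are 112, 29, 3 and 0. Equations (14) and (22) are the most accurate relations that the symmetry permits, and Eq. (13) tests the $15$ with Cabibbo-favored modes alone.

Symmetry does not fix the absolute rates. The expansion also requires the mixing between multiplets to be perturbative, so it need not apply to nearly degenerate multiplets. Relations that contain $D$ modes with $q=d$ have an additional correction from the neglected penguin term.

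## Appendix A: Tables and relations

Here $w_c$ denotes the weight of the square of a listed amplitude, with its normalization absorbed.

### 1. $T_{b\bar3}\to P_{\bar6}M$

The combination $\delta_{ku}\psi(q,n;m)-\delta_{kq}\psi(u,n;m)+\delta_{kn}\psi(u,q;m)$ equals $\det(u,q,n)\,\phi(k,m)$, which is symmetric in $k$ and $m$. We can therefore set $e_5=0$ in Eq. (11). The $q=s$ amplitudes are

- $\Xi_b^-$: $e_1$ $(K^-)$, $e_1$ $(\pi^-)$, $e_1+e_3$ $(\pi^+)$, $e_1-e_4$ $(\bar K^0)$;
- $\Xi_b^0$: $e_3$ $(\pi^+)$, $e_4$ $(\bar K^0)$, $e_3+2e_4$ $(\eta)$;
- $\Lambda_b^0$: $e_2$ $(K^+)$, $e_2-e_3$ $(\pi^+)$, $e_2+e_4$ $(\bar K^0)$, $3e_2+e_3+2e_4$ $(\eta)$.

The $q=d$ amplitudes are

- $\eta$: $3e_1+e_3-e_4,\ 3e_2-e_3+e_4,\ e_3-e_4$;
- $\bar K$: $e_1,\ e_2$;
- $K$: $e_3,\ e_4,\ e_1+e_3,\ e_1-e_4,\ e_2-e_3,\ e_2+e_4$;
- $\pi$: $e_1,\ e_2,\ e_3+e_4,\ e_1+e_3+e_4,\ e_2+e_3+e_4$.

The squares span all quadratic monomials except $e_1e_2$. This gives $27-9=18$ relations of order zero.

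Given a relation of order one, use Eq. (12) to remove the $q=s$ modes $(\Xi_b^-,K^-)$ and $(\Lambda_b^0,\eta)$. The other nine $q=s$ squares are independent, so their weights vanish.

The first-order contraction $\sigma_n\delta_{mn}\psi(u,q;k)$ is nonzero exactly in the $\eta$ modes. The three remaining $\eta$ amplitudes are linearly independent, so Eq. (4) removes their weights. Equation (5) now gives $Q_{\bar K}=Q_K=Q_\pi=0$. The squares in each of these groups are independent, and hence $W=0$.

The two relations (12) have independent $s$ parts and independent $d$ parts, so the stopping rule applies.

### 2. $T_{b\bar3}\to P_{15}M$

We add two particular first-order terms to Eq. (11):

$$-\tfrac12h\,\sigma_n\delta_{mn}\psi(u,q;k)-\tfrac13\kappa\,\delta_{kn}\delta_{mq}\psi(u,s;s).$$

The resulting amplitudes $\ell_c$ are in Tables VI and VII. By Eq. (4), the coefficients of $he_i$ and $\kappa e_i$ in $\sum w_c\ell_c^2$ vanish for a relation of order one.

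**Table VI.** The $q=s$ amplitudes.

| No. | Channel | $\ell$ |
|---|---|---|
| 1 | $\Lambda_b^0\to F^+_1K^-$ | $e_2+e_4$ |
| 2 | $\Lambda_b^0\to F^+_{3/2}\pi^-$ | $e_2$ |
| 3 | $\Lambda_b^0\to F'^-_{-1/2}\pi^+$ | $e_2-3e_3$ |
| 4 | $\Lambda_b^0\to F'^0_{1/2}\eta$ | $9e_2-3e_3+6e_4+6e_5-3h-2\kappa$ |
| 5 | $\Lambda_b^0\to F^0_1K^0$ | $e_2+e_5$ |
| 6 | $\Lambda_b^0\to F'^-_0K^+$ | $e_2-2e_3+e_5$ |
| 7 | $\Xi_b^0\to F^+_{3/2}K^-$ | $e_4$ |
| 8 | $\Xi_b^0\to F'^0_{1/2}\bar K^0$ | $e_4-3e_5+\kappa$ |
| 9 | $\Xi_b^-\to F'^0_{1/2}K^-$ | $-3e_1+2e_4-3e_5+\kappa$ |
| 10 | $\Xi_b^-\to F'^-_{-1/2}\bar K^0$ | $e_4-3e_1$ |
| 11 | $\Xi_b^0\to F^-_0\pi^+$ | $e_3-e_5$ |
| 12 | $\Xi_b^-\to F^{--}_{-1}\pi^+$ | $e_1+e_3$ |
| 13 | $\Xi_b^-\to F^0_1\pi^-$ | $e_1+e_5$ |
| 14 | $\Xi_b^0\to F^0_1\eta$ | $e_3-2e_4+e_5+h$ |
| 15 | $\Xi_b^0\to F'^-_0\pi^+$ | $e_3+e_5$ |
| 16 | $\Xi_b^-\to F'^-_0\eta$ | $6e_1+e_3-2e_4+e_5+h$ |
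| 17 | $\Xi_b^0\to F^-_{1/2}K^+$ | $e_3$ |
| 18 | $\Xi_b^-\to F^{--}_{-1/2}K^+$ | $e_1+e_3$ |
| 19 | $\Xi_b^-\to F^-_{1/2}K^0$ | $e_1$ |

**Table VII.** The $q=d$ amplitudes. The last column gives the $u\leftrightarrow d$ mirror channel when it is independent. We denote it by a primed number.

| No. | Channel | $\ell$ | Mirror |
|---|---|---|---|
| 20 | $\Lambda_b^0\to F^-_{-1}\pi^+$ | $e_3$ | $e_4$ |
| 21 | $\Lambda_b^0\to F^0_0\pi^0$ | $e_3-e_4$ | |
| 22 | $\Lambda_b^0\to F^0_0\eta$ | $e_3+e_4-2e_5+h$ | |
| 23 | $\Lambda_b^0\to F^-_{-1/2}K^+$ | $e_5$ | |
| 24 | $\Lambda_b^0\to F'^-_{-1/2}K^+$ | $e_5-3e_3$ | $e_5-3e_4+\kappa$ |
| 25 | $\Xi_b^-\to F^0_0K^-$ | $e_1+e_5$ | $e_2+e_5$ |
| 26 | $\Xi_b^-\to F^-_{-1}\bar K^0$ | $e_1$ | $e_2$ |
| 27 | $\Xi_b^-\to F^{--}_{-3/2}\pi^+$ | $e_1+e_3$ | $e_2+e_4$ |
| 28 | $\Xi_b^-\to F^0_{1/2}\pi^-$ | $e_1-e_4+e_5$ | $e_2-e_3+e_5$ |
| 29 | $\Xi_b^-\to F^-_{-1/2}\pi^0$ | $2e_1+e_3-e_4+e_5$ | |
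| 30 | $\Xi_b^-\to F^-_{-1/2}\eta$ | $e_3+e_4+e_5+h$ | |
| 31 | $\Xi_b^-\to F'^0_{1/2}\pi^-$ | $e_1+2e_4+e_5+\kappa$ | $e_2+2e_3+e_5$ |
| 32 | $\Xi_b^-\to F'^-_{-1/2}\pi^0$ | $e_1-e_3+e_4-e_5$ | $e_2+e_3-e_4-e_5-\kappa$ |
| 33 | $\Xi_b^-\to F'^-_{-1/2}\eta$ | $9e_1+e_3+e_4+e_5+h$ | $9e_2+e_3+e_4+e_5+h+\kappa$ |
| 34 | $\Xi_b^-\to F^{--}_{-1}K^+$ | $e_1+e_3$ | $e_2+e_4$ |
| 35 | $\Xi_b^-\to F^-_0K^0$ | $e_1-e_4$ | $e_2-e_3$ |
| 36 | $\Xi_b^-\to F'^-_0K^0$ | $e_1+e_4$ | $e_2+e_3$ |

At $h=\kappa=0$ the 48 squares span every quadratic monomial except $e_1e_2$. This gives $48-14=34$ relations of order zero.

Each of the channels 4, 6, 16 and 18 occurs in exactly one of the four relations (16)–(18), a different one for each. The same holds for 22, 24, 33 and 34. Thus both the $s$ parts and the $d$ parts are independent.

Given any relation of order one, subtract these four to obtain $w_4=w_6=w_{16}=w_{18}=0$. Then:

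1. In $Q_s=0$, the coefficients of $e_2e_4,e_2e_3,e_2e_5,e_2^2,e_1e_3,e_3e_4$ remove $w_1,w_3,w_5,w_2,w_{12},w_{14}$. The coefficient of $e_4e_5$ gives $w_8=-2w_9$.
2. The parameter $h$ now occurs only in 22, 30, 33 and 33′. Their leading amplitudes are linearly independent, so their weights vanish and $Q_\eta=0$.
3. The coefficients of $\kappa e_2,\kappa e_1,\kappa e_4$ give $w_{32'}=0$, $w_{31}=3w_9$ and $w_{24'}=2w_9$. The coefficient of $\kappa e_5$ then gives $8w_9=0$.
4. The squares of 7, 10, 11, 13, 15, 17 and 19 are independent, so all $q=s$ weights vanish.
5. Equation (5) gives $Q_\pi=Q_K=Q_{\bar K}=0$. Modulo the squares of 27 and 28, replace the square of 29 by $(e_3+e_4-e_5)^2$. In each meson group, the amplitudes containing $e_1$ are now linearly independent. Differentiation with respect to $e_1$ removes their weights, and the same holds for $e_2$.
6. What remains is $e_3,\ e_4,\ e_3-e_4,\ e_3+e_4-e_5$ for pions, and $e_5,\ e_5-3e_3,\ e_5-3e_4$ for kaons. Both sets have independent squares.

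Hence $W=0$, and the four relations are complete. The stopping rule excludes order two.

### 3. The remaining $\Omega_b$ families

For $P_{15'}M$, Eq. (23) gives the $q=s$ amplitudes $f_1$ $(\pi^+)$, $f_1$ $(K^+)$, $f_2+f_3$ and $f_1-2f_2-2f_3$. For $q=d$ it gives $f_1,f_2,f_1-f_2$ $(\pi)$; $f_1,f_2$ $(K)$; $f_3$ $(\bar K)$; and $f_1+f_2-2f_3$ $(\eta)$. The squares span all six monomials, leaving five relations of order zero.

At order one, use the light meson version of Eq. (24) to remove the $q=s$ mode with a $K^+$. Then $Q_s=0$ removes all $q=s$ weights, and $Q_{\bar K}=-\frac23Q_\eta$ forces both of its sides to vanish. The conditions $Q_K=Q_\pi=0$ remove the rest. The stopping rule excludes order two.

The families $P_3D$ and $P_{\bar6}D$ have one independent width each. For $P_{15}D$, the general leading amplitude is $x\psi(s,q;s\times n)+y\psi(s,n;s\times q)$. It gives $x$ for $q=s$ and $y,\ x+y,\ x-y$ for $q=d$. There is one relation of order zero, and it violates $Q_s=0$.

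The last three families have no relation even at order zero. For $P_3M$, the amplitude

$$(x\delta_{mu}\delta_{ps}+z_1\delta_{ms}\delta_{pu})\det(s,q,n)+(y\delta_{mq}\delta_{ps}+z_2\delta_{ms}\delta_{pq})\det(s,u,n)$$

gives $y+z_2,\ x+y,\ x-y,\ z_1,\ z_2$. For $P_{\bar6}M$, the amplitude

$$x\delta_{mu}\phi(s\times q,s\times n)+y\delta_{mq}\phi(s\times u,s\times n)+\delta_{ms}\big[z_1\phi(s\times u,q\times n)+z_2\phi(s\times q,u\times n)\big]$$

gives $y+z_1,\ x,\ y,\ x-y,\ z_1,\ z_2,\ x+y+2z_1+2z_2$. In both cases the squares are independent.

For $P_{15}M$,

$$\begin{aligned}A={}&\delta_{mu}\big[x_1\psi(s,q;s\times n)+y_1\psi(s,n;s\times q)\big]+\delta_{mq}\big[x_2\psi(s,u;s\times n)+y_2\psi(s,n;s\times u)\big]\\&+\delta_{ms}\big[z_1\psi(q,n;s\times u)+z_2\psi(u,n;s\times q)+z_3\psi(u,q;s\times n)\big].\end{aligned}$$

Six of its 15 amplitudes are removed in the following order.

| Amplitudes | Monomials that remove them |
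|---|---|
| $x_1+y_2-2z_1\pm(y_1+x_2-2z_2)$ | $y_1z_1,\ y_1z_2$ |
| $x_1-2y_2-2z_1$ | $x_1z_1$ |
| $x_1-y_2\pm(y_1-x_2)$ | $y_1x_2,\ y_1y_2$ |
| $y_2+z_1\pm(x_2+z_3)$ | $x_2z_3,\ y_2z_3$ |

The other nine are $x_1$, $y_1$, $x_1+y_1$, $y_2$, $x_2+y_2$, $z_1+z_2+z_3$, $z_1-2z_2+z_3$ and $2z_1-z_2-z_3$. Their squares are independent.

## Appendix B: Tensor forms

A yield summed over complete parent and meson multiplets is a covariant quadratic form in $\psi$. The weak vertex and the spurions enter it as diagonal flavor projectors. For the $15$, the possible contractions are

$$\langle a,b;c\rangle=\sum_{xyz}a_xb_yc_z\,\psi(x,y;z)^2,\qquad[a;b,c]=\sum_{xyz}a_xb_yc_z\,\psi(x,y;y)\,\psi(x,z;z),$$

multiplied by traces of the unused projectors. Each of $a,b,c$ is either $1$ or the projector on one flavor, which we denote by that flavor. The second form vanishes if $b$ or $c$ is $1$.

For a relation with weights $W(P)$, put $\omega(xy;z)=\sum_PW(P)\,\psi_P(x,y;z)^2$, which is symmetric in $x$ and $y$. It fixes the weighted sums of both forms. Indeed, for distinct $y,z,w$, tracelessness gives

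$$2\psi(x,y;y)\psi(x,z;z)=\psi(x,w;w)^2-\psi(x,y;y)^2-\psi(x,z;z)^2.$$

The nonzero entries of $\omega$ follow from Sec. II.

| Relation | $z=u$ | $z=d$ | $z=s$ |
|---|---|---|---|
| (17) | none | $dd$: $-1$; $ss$: $1$ | $dd$: $4$; $ds$: $-3$; $ss$: $2$ |
| (18), $q=s$ | $uu$: $\frac23$; $ud$: $-\frac13$ | $uu$: $1$; $ud$: $\frac16$; $dd$: $-\frac43$; $us$: $-\frac32$; $ss$: $3$ | $ud$: $-\frac32$; $dd$: $6$; $us$: $\frac32$; $ds$: $-3$ |
| (18), $q=d$ | $uu$: $3$; $us$: $-3$; $ss$: $3$ | $ud$: $\frac32$; $us$: $-\frac32$; $ds$: $-3$; $ss$: $6$ | $uu$: $-3$; $ud$: $-\frac32$; $dd$: $3$; $us$: $\frac92$; $ss$: $-6$ |

*Proof of Eq. (17).* The sum over $q$ and the choice of parents introduce only the projector $u$. Through first order, $s$ occurs at most once. All weighted sums $\langle a,b;c\rangle$ that contain $u$ vanish by the table, as do $[a;u,u]$ and $[u;u,s]$. The others are

$$\langle1,1;1\rangle=0,\quad\langle1,1;s\rangle=4-6+2=0,\quad\langle s,1;1\rangle=1-3+2=0,\quad[1;u,s]=1-1=0.$$

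*Proof of Eq. (18).* Through first order, each of the projectors $u,q,s$ occurs at most once. A product of $u$ with $q$ or $s$ is zero. If $q$ and $s$ lie on the same line or in the same trace, the result is $\sigma_q$ times a form without $q$.

By the table, every weighted sum that does not contain both $q$ and $s$ as separate arguments vanishes for each $q$. So do $\langle q,s;u\rangle$, $[q;u,s]$ and $[s;u,q]$. The remaining sums are

$$\begin{gathered}\langle q,s;1\rangle=\pm3,\qquad\langle q,1;s\rangle=\langle s,1;q\rangle=[1;q,s]=\mp\tfrac32,\\\langle u,q;s\rangle=\langle u,s;q\rangle=[u;q,s]=\pm\tfrac32,\end{gathered}$$

with the upper sign for $q=s$. Their nonperturbative coefficients do not depend on $q$, so the two contributions cancel.

*Second proof of Eq. (15).* Complete the weak triplet with a formal component $q=u$. After the sum over an isomultiplet, its yield equals that of $q=d$ by isospin. Thus $Z$ is summed over the whole triplet, and only the spurion remains. Through second order there are five forms, since $[1;s,s]=\langle s,1;s\rangle$.

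In the order of Eq. (15), the weights times the multiplicities are $(12,-4,-32,12,24,-12)$. The values of the five forms per state are

$$\begin{gathered}\langle1,1;1\rangle=(1,1,1,1,1,1),\quad\langle s,1;1\rangle=(0,0,\tfrac38,\tfrac12,\tfrac34,1),\quad\langle1,1;s\rangle=(1,0,\tfrac34,0,\tfrac12,0),\\\langle s,s;1\rangle=(0,0,0,0,\tfrac12,1),\quad\langle s,1;s\rangle=(0,0,\tfrac38,0,\tfrac12,0).\end{gathered}$$

Each is orthogonal to the weight vector, which proves Eq. (15).

These three proofs use no property of the recoiling meson except that a complete multiplet is summed. Equations (15), (17) and (18) therefore also hold for any recoil system made of complete, kinematically open multiplets. Examples are $D^*$ and $DM$ in Eq. (15), and $MM$ in the other two.
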